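\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewenvironment{proof}{\par\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rmax}{\widetilde{\max}}

\title[A Generalization of Ohsawa's Decomposition Theorem]
{A Generalization of Ohsawa's\\ Hodge Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

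\begin{document}

\begin{abstract}
We prove the Hodge decomposition, the Hodge symmetry and the hard Lefschetz
theorem in all degrees $\geq n+q$ for $n$-dimensional K\"ahler manifolds which
are weakly 1-complete and strongly $q$-convex. Ohsawa's theorem requires a
single exhaustion function with both convexity properties, and such a function
need not exist. The range of degrees is optimal, and weak 1-completeness cannot
be dropped.
\end{abstract}

\maketitle

\section{Introduction}

T.~Ohsawa showed in \cite{Ohs81} that Hodge theory remains valid in high degrees
on certain non-compact K\"ahler manifolds. He assumed that there is an exhaustion
function which is plurisubharmonic and, outside of a compact set, strongly
$q$-convex. Ohsawa and K.~Takegoshi \cite{OT88} gave a version for pseudoconvex
domains under a rank condition on the Levi form, and J.-P.~Demailly gave an
exposition in \cite[\S\,12]{Dem02}. Strong $q$-convexity alone is not sufficient.
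On the other hand, Ohsawa's assumption is violated in very simple situations,
since the Levi form of every plurisubharmonic function loses rank where two
compact curves cross. This raises the question whether it is enough to have the
two convexity properties for two unrelated functions. We answer it affirmatively.

\medskip
We begin with the terminology. Let $(X,\omega)$ be a K\"ahler manifold of pure
dimension $n$, and let $1\leq q\leq n$. A smooth function is called
\emph{strongly $q$-convex} if its Levi form has at least $n-q+1$ positive
eigenvalues. The manifold $X$ is \emph{weakly 1-complete} if it has a smooth
plurisubharmonic exhaustion function $\Phi$. It is \emph{strongly $q$-convex} if
it has a smooth exhaustion function $\Psi$ which is strongly $q$-convex outside of
a compact set. It is \emph{absolutely} (or \emph{very strongly}) $q$-convex if
one can take $\Phi=\Psi$. We write $F^pH^k(X,\CC)$ for the space of classes which
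are represented by closed forms with components of bidegree $(p',k-p')$,
$p'\geq p$.

\begin{mainthm}\label{thm:main}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ which is weakly
1-complete and strongly $q$-convex.
\begin{enumerate}
\item For each $k\geq n+q$, the space $H^k(X,\CC)$ has finite dimension, and
\[H^k(X,\CC)=\bigoplus_{p+j=k}F^p\cap\overline{F^j},\qquad
F^p\cap\overline{F^j}\cong H^j(X,\Omega^p_X).\]
In particular, $\overline{H^j(X,\Omega_X^p)}\cong H^p(X,\Omega_X^j)$ for
$p+j\geq n+q$.
\item For each $r\geq q$ and $p+j=n-r$, the product with $\omega^r$ gives
isomorphisms
\[H^{n-r}_\cpt(X,\CC)\to H^{n+r}(X,\CC),\qquad
H^j_\cpt(X,\Omega^p_X)\to H^{j+r}(X,\Omega^{p+r}_X).\]
\end{enumerate}
\end{mainthm}

For absolutely $q$-convex $X$, this is Ohsawa's theorem. The difference between
the two assumptions can be arbitrarily large: Example~\ref{exa:gap} gives
manifolds for which Ohsawa's theorem starts in degree $n+2l+1$ and
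Theorem~\ref{thm:main} starts in degree $n+l+1$. If $X$ is holomorphically
convex, questions of this kind can also be studied with the decomposition theorem
for the Remmert reduction (see \cite{Sai90}). Our proof uses no holomorphic
functions on $X$, and there may be no non-constant ones.

\begin{cor}\label{cor:topology}
Let $X$ be as in Theorem~\ref{thm:main}, and let $k\geq n+q$. Then the maps
$\omega^{k-n}\colon H^{2n-k}(X,\CC)\to H^k(X,\CC)$ and
$H^k_\cpt(X,\CC)\to H^k(X,\CC)$ are surjective. If $k$ is odd, the $k$-th Betti
number of $X$ is even.
\end{cor}

This follows at once from (1) and (2). We make no claim in degrees below $n+q$.
Statement (1) is false there in general (Example~\ref{exa:sharp}), and we do not
decide whether the Lefschetz maps remain surjective.

\medskip
The difficulty is that $\Psi$ gives no control of the negative eigenvalues of its
Levi form, while $\Phi$ gives no positive ones. Our substitute for a common
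function is the following. We put $dd^c=\ii\partial\dbar$ and
$\omega_\varphi=\omega+dd^c\varphi$, and we denote by
$\lambda_1(\theta)\leq\lambda_2(\theta)\leq\dots$ the eigenvalues of a real
$(1,1)$-form $\theta$ with respect to the K\"ahler form under consideration. Let
$X_c:=\{\Phi<c\}$. We fix $c_0$ such that $\Psi$ is strongly $q$-convex on
\[X':=\{\Phi>c_0\}.\]

\begin{mainthm}\label{thm:potential}
Let $X$ be as in Theorem~\ref{thm:main}, let $K\subset X_c\cap X'$ be compact,
and let $M>0$. Then there is a smooth function $\varphi$ on $X_c$ such that
$\omega_\varphi>0$ on $X_c$ and $\lambda_q(\omega_\varphi)>M$ on $K$.
\end{mainthm}

In Section~\ref{sec:weak}, we construct a singular potential of this kind. We
solve Monge-Amp\`ere equations with prescribed densities and apply a duality
argument, a combination which was used on compact manifolds by I.~Chiose
\cite{Chi16}. The mixed Monge-Amp\`ere masses are no longer fixed by cohomology.
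We bound them by showing that otherwise a closed positive current would arise on
the level sets of $\Phi$. In Section~\ref{sec:smooth}, we remove the
singularities by induction over analytic subsets, following the scheme of
Demailly and M.~P\u{a}un \cite{DP04}. The smoothing step is the one of
Z.~B{\l}ocki and S.~Ko{\l}odziej \cite{BK07}, as adapted by G.~Chen \cite{Che21}.

Section~\ref{sec:hodge} contains the proof of Theorem~\ref{thm:main}. As in
\cite{OT88} and \cite{Dem02}, we use a complete K\"ahler metric and an estimate
of Donnelly-Fefferman type \cite{DF83}. But our metric need not grow at the
boundary in $n-q+1$ directions, so smooth forms need not be square-integrable.
We therefore compare $L^2$-cohomology and ordinary cohomology through a scale of
weights. Examples are collected in Section~\ref{sec:examples}.

\section{Singular potentials}\label{sec:weak}

Throughout Sections~\ref{sec:weak}--\ref{sec:hodge}, $X$ satisfies the
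assumptions of Theorem~\ref{thm:main}. Positive currents are always understood
to be strongly positive.

\subsection{An estimate for mixed masses}

The function $\Psi$ enters the proof of Theorem~\ref{thm:potential} only through
the following form of the maximum principle.

\begin{lem}\label{lem:nocurrent}
Every closed positive current $T$ of bidimension $(q,q)$ with compact support in
$X'$ is zero.
\end{lem}

\begin{proof}
Assume $T\neq0$, and let $x_0$ be a point where $\Psi|_{\supp T}$ is maximal.
Choose coordinates $z$ centered at $x_0$ such that the sum of the $q$ smallest
eigenvalues of $dd^c\Psi(x_0)$ with respect to $\beta=dd^c|z|^2$ is positive. For
a small ball $B$ and $0<\delta\ll\varepsilon\ll1$, the function
$u=\Psi-\Psi(x_0)-\varepsilon|z|^2+\delta$ has the same property on $B$, and
$u<0$ on $\supp T\cap\partial B$. Let $\chi$ be smooth and convex with $\chi=0$
on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Then Stokes' theorem gives, for
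some $\varepsilon'>0$,
\[0=\int_BT\wedge dd^c\chi(u)\wedge\beta^{q-1}
\geq\varepsilon'\int_B\chi'(u)\,T\wedge\beta^q.\]
The last integral is positive because $u(x_0)>0$.
\end{proof}

We will have to work on resolutions of analytic subsets. So, let $(Y,\eta)$ be a
K\"ahler manifold of pure dimension $d\geq q$, and let $\pi\colon Y\to X_b$ be a
proper holomorphic map. We write $\Phi$ also for $\Phi\circ\pi$. Let $a<b$ be a
regular value of $\Phi$ on $Y$, and put
\[\Omega:=\pi^{-1}(X_a),\qquad\rho:=e^\Phi-e^a.\]
Finally, let $G\Subset\Omega$ be an open set such that
$\pi(\overline G)\subset X'$ and $\pi$ is an immersion at all points of
$\overline G$.

A compact component $\Omega_0$ of $\Omega$ does not meet $\overline G$, as one
sees by applying Lemma~\ref{lem:nocurrent} to
$\pi_*([\Omega_0]\wedge\eta^{d-q})$. Since we can treat the finitely many
components separately, we assume in this section that $\Omega$ is connected with
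non-empty boundary.

For $t>0$, let $\mathscr F_t$ be the set of all
$\varphi\in C^\infty(\overline\Omega)$ with $\eta_\varphi>0$,
$\varphi\leq t\rho$, and $\varphi=0$ on $\partial\Omega$. We put
$m_j(\varphi):=\int_\Omega\eta_\varphi^j\wedge\eta^{d-j}$.

\begin{lem}\label{lem:mass}
For each $\delta>0$, there is a $t>0$ such that
\[\int_{\overline G}\eta_\varphi^{d-q}\wedge\eta^q\leq\delta\,m_d(\varphi)
\qquad\text{for all }\varphi\in\mathscr F_t.\]
\end{lem}

\begin{proof}
Let $\varphi\in\mathscr F_t$, $j<d$ and $R=\eta_\varphi^j\wedge\eta^{d-j-1}$. The
function $v=\varphi-t\rho$ is non-positive and vanishes on $\partial\Omega$.
Hence $\int_\Omega dd^cv\wedge R=\int_{\partial\Omega}d^cv\wedge R\geq0$, that
is,
\begin{equation}\label{eq:mass}
m_{j+1}(\varphi)-m_j(\varphi)\geq
t\int_\Omega dd^c\rho\wedge\eta_\varphi^j\wedge\eta^{d-j-1}\geq0.
\end{equation}

Assume that the claim fails for $\varphi_\nu\in\mathscr F_{t_\nu}$ with
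$t_\nu\to\infty$. By \eqref{eq:mass}, the closed positive currents
$T_\nu=\eta_{\varphi_\nu}^{d-q}/m_d(\varphi_\nu)$ satisfy
\[\int_\Omega T_\nu\wedge\eta^q\leq1,\qquad
\int_\Omega T_\nu\wedge dd^c\rho\wedge\eta^{q-1}\leq1/t_\nu.\]
Let $T$ be a weak limit of a subsequence on $\Omega$. It has mass at least
$\delta$ on the compact set $\overline G$. Since
$dd^c\rho\geq e^\Phi d\Phi\wedge d^c\Phi$, we have
$T\wedge d\Phi\wedge d^c\Phi=0$, and the Cauchy-Schwarz inequality gives
$d\Phi\wedge T=0$.

Choose a smooth $\chi\geq0$ with compact support in $(c_0,a)$ and $\chi=1$ on
$\Phi(\overline G)$. Then $\pi_*(\chi(\Phi)T)$ is closed and positive with
compact support in $X'$. It is not zero because $\pi^*\omega>0$ on $\overline G$.
This contradicts Lemma~\ref{lem:nocurrent}.
\end{proof}

\subsection{The Monge-Amp\`ere equation}

We use the following result of B.~Guan and Q.~Li \cite[Thm.~1.1]{GL10} (for
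$d=1$, the equation is semilinear and the result is classical).

\begin{thm}[Guan-Li]\label{thm:GL}
Let $g\in C^\infty(\overline\Omega\times\mathbb R)$ be positive. Assume that
there is a $\underline\varphi\in C^\infty(\overline\Omega)$ with
$\eta_{\underline\varphi}>0$,
$\eta_{\underline\varphi}^d\geq g(\cdot,\underline\varphi)\eta^d$, and
$\underline\varphi=0$ on $\partial\Omega$. Then there is a
$\varphi\in C^\infty(\overline\Omega)$ with $\eta_\varphi>0$,
$\eta_\varphi^d=g(\cdot,\varphi)\eta^d$, and $\varphi=0$ on $\partial\Omega$.
\end{thm}

For a complex $q$-plane $W$, let $\tr_W\theta$ denote the trace of $\theta|_W$
with respect to $\eta|_W$. If $\theta\geq0$, then
\begin{equation}\label{eq:trace}
\lambda_q(\theta)\leq\min_W\tr_W\theta\leq q\lambda_q(\theta).
\end{equation}

\begin{thm}\label{thm:weak}
For each $M>0$, there is an $\eta$-plurisubharmonic function $u\leq0$ in
$L^1_\loc(\Omega)$ with the following property: If $W$ is a smooth field of
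$q$-planes on an open subset of $G$, then $\tr_W(\eta+dd^cu)\geq M$ there in the
sense of distributions.
\end{thm}

\begin{proof}
Choose $\delta$ with $\frac12(2^{d+4}\delta)^{-1/q}\geq M$, take $t$ from
Lemma~\ref{lem:mass}, and put $v:=\int_\Omega\eta_{t\rho}^d$. Let $\sP$ be the
set of $\eta$-plurisubharmonic functions $u\leq0$ on $\Omega$ with
\[\int_\Omega(-u)\,dd^c\rho\wedge\eta^{d-1}\leq2v\sup_\Omega|\rho|.\]
Since $\Omega$ is connected and $dd^c\rho\not\equiv0$, this is a compact convex
subset of $L^1_\loc(\Omega)$.

Let $f\geq0$ be smooth with compact support in $G$ such that $\mu=f\eta^d$ is a
probability measure. We first show:
\begin{equation}\label{eq:density}
\text{there is a smooth }\varphi\in\sP\text{ with }\eta_\varphi>0\text{ and }
\int\lambda_q(\eta_\varphi)\,d\mu\geq M.
\end{equation}
For $\varepsilon>0$, consider the equation
\[\eta_\varphi^d=e^{\varepsilon(\varphi-t\rho)}
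\big(\eta_{t\rho}^d+vf\eta^d\big),\qquad\varphi|_{\partial\Omega}=0.\]
The function $N\rho$ is a subsolution for large $N$, because $\rho<0$ on
$\supp f$. So, Theorem~\ref{thm:GL} gives a solution $\varphi$. At a positive
maximum of $\varphi-t\rho$, we would have both $\eta_\varphi\leq\eta_{t\rho}$ and
$\eta_\varphi^d>\eta_{t\rho}^d$. Hence $\varphi\in\mathscr F_t$ and
$m_d(\varphi)\leq2v$. Integration by parts and \eqref{eq:mass} give
\[\int_\Omega(-\varphi)\,dd^c\rho\wedge\eta^{d-1}
=\int_\Omega(-\rho)\,dd^c\varphi\wedge\eta^{d-1}
\leq m_1(\varphi)\sup|\rho|\leq2v\sup|\rho|,\]
so that $\varphi\in\sP$.

As $\sP$ is bounded in $L^1(G)$, we can choose $\varepsilon$ so small that
$e^{\varepsilon(\varphi-t\rho)}\geq\frac12$ outside of a set of $\mu$-measure at
most $\frac14$. Write $\lambda_j=\lambda_j(\eta_\varphi)$. By
Lemma~\ref{lem:mass},
\[\int_G\lambda_{q+1}\cdots\lambda_d\,\eta^d
\leq2^d\int_G\eta_\varphi^{d-q}\wedge\eta^q\leq2^{d+1}\delta v.\]
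Therefore, $\lambda_{q+1}\cdots\lambda_d\leq2^{d+3}\delta vf$ outside of another
set of $\mu$-measure at most $\frac14$. On the remaining set,
$\lambda_1\cdots\lambda_d\geq vf/2$, and thus
$\lambda_q^q\geq\lambda_1\cdots\lambda_q\geq(2^{d+4}\delta)^{-1}$. This proves
\eqref{eq:density}.

Now consider all functionals
\[\ell(u)=\sum_i\int f_i\,\tr_{W_i}(\eta+dd^cu)\,\eta^d.\]
Here the sum is finite, $W_i$ is a smooth field of $q$-planes on an open subset
of $G$, $f_i\geq0$ is a test function on this subset, and
$\sum\int f_i\eta^d=1$. These functionals are affine and continuous on $\sP$, and
they form a convex set. By \eqref{eq:trace} and \eqref{eq:density} with
$f=\sum f_i$, each of them satisfies $\max_\sP\ell\geq M$. Since $\sP$ is compact
and convex, the minimax theorem gives one $u\in\sP$ with $\ell(u)\geq M$ for all
$\ell$.
\end{proof}

\section{Smooth potentials}\label{sec:smooth}

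We write $\rmax$ for a regularized maximum (see \cite[\S\,I.5.E]{Dem12}). It does
not depend on those arguments which stay below the largest one by a fixed margin,
which can be prescribed. Moreover, $dd^c\rmax(w_i)$ dominates a convex
combination of the forms $dd^cw_i$ of the remaining arguments.

\subsection{Regularization outside of an analytic set}

We keep the setting of Section~\ref{sec:weak}, where $\Omega$ may again be
disconnected.

\begin{lem}\label{lem:reg}
Let $Y_1\Subset\Omega$ be open, and let $M>0$. Then there is a nowhere dense
analytic subset $Z\subset\Omega$ with the following property: For every compact
$K'\subset(G\cap Y_1)\setminus Z$, there is an $F\in C^\infty(Y_1)$ with
$\eta_F>0$ on $Y_1$ and $\lambda_q(\eta_F)>M$ on $K'$.
\end{lem}

\begin{proof}
Let $M'$ be large. After halving the function given by Theorem~\ref{thm:weak}
(which we take to be $0$ on compact components), we have a $u\leq0$ with
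$\eta+dd^cu\geq\eta/2$ on $\Omega$ and $\tr_W(\eta+dd^cu)\geq M'$ on $G$.

Choose finitely many charts $\{|z_i|<3\}\Subset\Omega$ such that the balls
$\{|z_i|<\frac12\}$ cover $\overline{Y_1}$. We arrange that, on each chart,
$\eta=dd^cp_i$ and $\frac12\beta_i\leq\eta\leq2\beta_i$ for a form $\beta_i$ with
constant coefficients. Put $B_i=\{|z_i|<1\}$, $v_i=p_i+u$, and
\[u_{i,r}:=v_i*\theta_r-p_i\quad\text{on }\overline{B_i},\]
where $\theta_r$ is a radial smoothing kernel supported in
$\{r/2\leq|z_i|\leq r\}$. Using constant fields $W$ and comparing $\eta$ with
$\beta_i$, we get for small $r$:
\begin{equation}\label{eq:conv}
\eta+dd^cu_{i,r}\geq\eta/8\ \text{ on }\overline{B_i},\qquad
\tr_W(\eta+dd^cu_{i,r})\geq M'/4\ \text{ on }K'\cap\overline{B_i},
\end{equation}
for all $q$-planes $W$ and any given compact $K'\subset G$.

Next, we compare the $u_{i,r}$. Let $S_i(x,r)$ be the supremum of $v_i$ on the
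ball of radius $r$ around $x\in\overline{B_i}$. It is continuous in $x$ and
convex and increasing in $\log r$. Hence,
\[\sigma_i(x,r):=\frac{S_i(x,1)-S_i(x,r)}{|\log r|}\]
bounds its slopes at radii $\leq r$, and $\sigma_i(x,r)$ decreases to the Lelong
number $\nu(u,x)$ as $r\to0$. The Poisson inequality for the subharmonic function
$v_i$ gives
\begin{equation}\label{eq:harnack}
0\leq S_i(x,r)-v_i*\theta_r(x)\leq C\big(S_i(x,r)-S_i(x,r/4)\big)
\leq C'\sigma_i(x,r).
\end{equation}
There is an $A\geq1$ such that, for $x\in\overline{B_i}\cap\overline{B_j}$ and
small $r$, the ball of radius $r$ around $x$ in the chart $j$ lies in the ball of
radius $Ar$ in the chart $i$. Thus,
\begin{align*}
u_{j,r}(x)&\leq S_i(x,Ar)-p_i(x)+Cr,\\
u_{i,r}(x)&\geq S_i(x,Ar)-p_i(x)-C\sigma_i(x,Ar).
\end{align*}
The first inequality also bounds $\sigma_i(x,Ar)$ in terms of $u_{j,r}(x)$. We
obtain a constant $C_1$ such that, for all small $r$,
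\begin{equation}\label{eq:compare}
u_{j,r}(x)-u_{i,r}(x)\leq C_1\,\frac{C_1+|u_{j,r}(x)|}{|\log r|}.
\end{equation}

Fix $\varepsilon\in(0,1)$ with $\varepsilon\,dd^c|z_i|^2\leq\eta/16$ for all $i$,
and put $\kappa=\varepsilon/(12C_1)$. We define
\[Z:=\{x\in\Omega:\nu(u,x)\geq\kappa/2\},\]
which is a nowhere dense analytic set by Siu's theorem \cite{Siu74}. Consider the
functions $w_i=u_{i,r}-\varepsilon|z_i|^2$ on $\overline{B_i}$ and the constant
function $w_0=\kappa\log r$ on $Y_1$.

Let $r$ be small, and let $x\in\partial B_j\cap Y_1$. If
$u_{j,r}(x)<2\kappa\log r$, then $w_j(x)<w_0-1$. Otherwise, choose $i$ with
$|z_i(x)|<\frac12$. Then \eqref{eq:compare} gives
$u_{j,r}(x)-u_{i,r}(x)\leq3C_1\kappa=\varepsilon/4$, and so
$w_j(x)\leq w_i(x)-\varepsilon/2$. Consequently, the regularized maximum $F$ of
all those functions which are defined at the given point, taken with margin
$\varepsilon/4$, is smooth on $Y_1$. By \eqref{eq:conv}, $\eta_F\geq\eta/16$.

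Finally, let $K'$ be as in the statement. By compactness and monotonicity,
$\sigma_i(\cdot,r)<2\kappa/3$ on $K'\cap\overline{B_i}$ for small $r$. Then
\eqref{eq:harnack} gives $w_i\geq\frac23\kappa\log r-C>w_0+1$ on this set. So,
$w_0$ does not contribute to $F$ near $K'$, and
$\tr_W\eta_F\geq M'/4-q/16$ on $K'$ for all $W$. By \eqref{eq:trace}, the claim
follows if $M'$ was chosen large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}

The theorem is the case $V=X_b$ of the next lemma.

\begin{lem}
Let $c<b$, let $V$ be an analytic subset of $X_b$, let
$K\subset V\cap X_c\cap X'$ be compact, and let $M>0$. Then there is a
$\varphi\in C^\infty(X_c)$ with $\omega_\varphi>0$ on $X_c$ and
$\lambda_q(\omega_\varphi)>M$ on $K$.
\end{lem}

\begin{proof}
We use induction on $d=\dim V$, for all $b$ simultaneously. The case
$V=\varnothing$ is trivial. Let us call $\varphi\in C^\infty(X_c)$ \emph{good on}
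a set if $\omega_\varphi>0$ on $X_c$ and $\lambda_q(\omega_\varphi)>3M$ on this
set. It suffices to cover $K$ by three sets which admit good functions, since the
mean of these functions then has the required properties.

Let $V_0$ be the union of the singular locus of $V$ and of the components of
dimension $<d$. By induction, there is a function which is good on $K\cap V_0$
and hence on an open neighborhood $U_0$ of this set. Fix $c<c_1<b'<b$.

\smallskip
\emph{Step 1.} We construct an open set $U_1$ admitting a good function, and a
function $h\in C^\infty(X_{c_1})$ which is constant near $V_0$, such that the
restriction of $\omega_h$ to $V\setminus V_0$ is positive. If $d\geq q$, we
require in addition that the $q$-th eigenvalue of this restriction is $>3M$ on
\[K':=K\setminus(U_0\cup U_1).\]
If $d<q$, we take $U_1=\varnothing$ and $h=0$. So, let $d\geq q$.

We blow up $V_0$ in the union of the $d$-dimensional components of $V$ and
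resolve the singularities (\cite{Hir77}; cf.\ \cite[\S\,3]{DP04}). This gives a
manifold $Y$ and a projective map $\pi\colon Y\to X_{b'}$ which is biholomorphic
over $V\setminus V_0$. We also get an effective divisor $E$ with support
$\pi^{-1}(V_0)$ such that $\mathcal O(-E)$ is relatively ample. For a suitable
metric on $\mathcal O(E)$ and a small $\varepsilon>0$, the function
$g=\varepsilon\log|s_E|^2$ has the property that $\pi^*\omega+dd^cg$ extends from
$Y\setminus E$ to a K\"ahler form $\eta$ on $Y$. Choose a regular value
$a\in(c_1,b')$, and a constant $A$ with $\pi^*\omega\leq A\eta$ on
$\Omega=\pi^{-1}(X_a)$.

Let $G\Subset\Omega\cap\pi^{-1}(X'\setminus V_0)$ be an open neighborhood of
$\pi^{-1}(K\setminus U_0)$. Apply Lemma~\ref{lem:reg} with
$Y_1=\pi^{-1}(X_{c_1})$ and the constant $3AM$. The set $\pi(Z)$ is analytic in
$X_a$ of dimension $<d$. By induction, there is a good function on an open
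neighborhood $U_1$ of $K\cap\pi(Z)$. Now $\pi^{-1}(K')$ does not meet $Z$, and
Lemma~\ref{lem:reg} gives a function $F$ for this compact set.

For large $N$, the function $\rmax(F+g,-N)$ on $(V\setminus V_0)\cap X_{c_1}$
equals $F+g$ near $K'$ and $-N$ near $V_0$. It has a smooth extension $h$ to
$X_{c_1}$ which equals $-N$ near $V_0$. Since
$\pi^*\omega+dd^c(F+g)=\eta_F$, this $h$ has the required properties.

\smallskip
\emph{Step 2.} We construct a function which is good on $K'$. Near
$\overline{X_{c_1}}$, let $\vartheta=\sum_{i,l}\chi_i^2|f_{il}|^2$. Here, the
$f_{il}$ are local generators of the ideal sheaf of $V$, and the $\chi_i$ are
cut-off functions chosen such that $\log\vartheta$ is quasi-plurisubharmonic (see
\cite[Lem.~2.1]{DP04}). At the points of $V$, the form $dd^c\vartheta$ is
semi-positive, and at the points of $V\setminus V_0$, its kernel is the tangent
space of $V$.

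Put $h_1=h+N'\vartheta$. As $N'\to\infty$, the $d$ smallest eigenvalues of
$\omega_{h_1}$ converge to those of the restriction of $\omega_h$, and the other
eigenvalues tend to $+\infty$. This holds locally uniformly on $V\setminus V_0$.
At the points of $V$ near $V_0$, we have $\omega_{h_1}\geq\omega$. Hence, for
large $N'$, we have $\lambda_q(\omega_{h_1})>3M$ on $K'$, and $\omega_{h_1}>0$ on
the closure of a neighborhood $U\Subset X_{c_1}$ of $V\cap\overline{X_c}$.

Choose $\varepsilon'>0$ with $\omega+\varepsilon'dd^c\log\vartheta>0$ on
$\overline{X_c}\setminus V$. Choose $N''$ such that
$h_2=\varepsilon'\log\vartheta+N''$ exceeds $h_1+1$ on
$\partial U\cap\overline{X_c}$. The function which equals $\rmax(h_1,h_2)$ on
$U\cap X_c$ and $h_2$ on $X_c\setminus U$ is smooth and coincides with $h_1$ near
$V$. It is good on $K'$.

The sets $U_0$, $U_1$ and $K'$ cover $K$, which completes the induction.
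\end{proof}

\section{Harmonic forms}\label{sec:hodge}

In this section, $k\geq n+q$, and $D$ stands for $d$ or $\dbar$. We denote by
$H_D^k$ the cohomology of $D$ on smooth forms of total degree $k$. Thus,
$H^k_{\dbar}$ is the sum of the groups $H^j(\,\cdot\,,\Omega^p)$ with $p+j=k$,
and only indices $j\geq q$ occur.

Let $c_0<a<c$. We apply Theorem~\ref{thm:potential} to the set
$\{a\leq\Phi\leq c\}\subset X_{c+1}$ and multiply the potential by a small
$\varepsilon>0$. The resulting $\varphi$ satisfies
$\omega_\varphi\geq(1-\varepsilon)\omega$ everywhere and
$\lambda_q(\omega_\varphi)\geq\varepsilon M$ on $\{a\leq\Phi\leq c\}$. Taking
$\varepsilon$ small and then $M$ large, we obtain
\begin{equation}\label{eq:key}
\tr_\gamma\omega\leq q-\tfrac12\quad\text{on }\{a\leq\Phi\leq c\}
\quad\text{whenever }\gamma\geq\omega_\varphi.
\end{equation}
In particular, $\lambda_q(\omega_\varphi)>1$ on this set. So, the sum of
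$\varphi$ and any smooth plurisubharmonic function is strongly $q$-convex there.

\subsection{Restriction to sublevel sets}

We recall two classical facts. Let $\psi$ be a smooth exhaustion function of an
$n$-dimensional manifold $Y$ which is strongly $q$-convex on $\{\psi\geq s\}$.
Then
\begin{equation}\label{eq:AG}
H^k_D(Y)\to H^k_D(\{\psi<s\})
\text{ is an isomorphism of finite-dimensional spaces.}
\end{equation}
For $D=\dbar$, this is the theorem of Andreotti and Grauert (\cite{AG62}; see
\cite[\S\,IX.4]{Dem12}). For $D=d$, it follows from Morse theory, since the
indices of the critical points are at most $n+q-1$. By Poincar\'e duality and
Serre duality \cite{Ser55}, integration then gives a perfect pairing between
$H^k_D(Y)$ and $H^{2n-k}_{D,\cpt}(Y)$.

\begin{lem}\label{lem:restrict}
For each $c>c_0$, the manifold $X_c$ is strongly $q$-convex, and the restriction
$H^k_D(X)\to H^k_D(X_c)$ is an isomorphism.
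\end{lem}

\begin{proof}
Let $c_0<a<a_1<a_2<c<c'$, and choose $\varphi$ as in \eqref{eq:key} for
$\{a\leq\Phi\leq c'\}$. Let $\chi$ and $\chi_1$ be smooth convex increasing
functions which equal $Nt$ for $t\leq a_2$ and tend to $\infty$ at $c$ and $c'$,
respectively. Then $\varphi+\chi(\Phi)$ and $\varphi+\chi_1(\Phi)$ exhaust $X_c$
and $X_{c'}$, and they are strongly $q$-convex where $\Phi\geq a$. For large $N$,
they have the same sublevel set at the level $Na_1$, and this set contains
$\{\Phi\leq a\}$. By \eqref{eq:AG}, $H^k_D(X_{c'})\to H^k_D(X_c)$ is an
isomorphism.

Now choose large numbers such that
$\{\Psi<s\}\subset X_c\subset\{\Psi<s'\}\subset X_{c'}$. In
\[H^k_D(X_{c'})\to H^k_D(\{\Psi<s'\})\to H^k_D(X_c)\to H^k_D(\{\Psi<s\}),\]
both compositions of two consecutive maps are bijective. Hence, the middle map is
bijective. With \eqref{eq:AG} for $\Psi$, the claim follows for large $c$, and
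then for all $c>c_0$.
\end{proof}

\subsection{A-priori-estimates}

Fix $c_0<a<c$ and $\varphi$ as in \eqref{eq:key}. On $X_c$, we define
\[\psi:=\varphi-\log(c-\Phi)+\mathrm{const}\geq0,\qquad
\gamma:=\omega+dd^c\psi.\]
Then $\gamma\geq\omega_\varphi+(c-\Phi)^{-2}d\Phi\wedge d^c\Phi$. So,
$|d\psi|_\gamma$ is bounded, and $\gamma$ is a complete K\"ahler metric. From now
on, all norms and the operator $\Lambda$ refer to $\gamma$.

Let $L^2_s$ be the space of $k$-forms on $X_c$ with
$\|u\|_s^2:=\int|u|^2e^{-s\psi}dV_\gamma<\infty$. Let $D_s^*$ be the formal
adjoint of $D$ for this weight, and put
\[\sH_s:=\{u\in L^2_s:Du=0,\ D_s^*u=0\}.\]
Since $\gamma\leq C(c-\Phi)^{-2}\omega$, every form which is smooth on $X$
belongs to $L^2_s$ for $s\geq2n$.

\begin{lem}\label{lem:apriori}
There is a $\kappa>0$ such that, for all $s\geq0$ and all smooth $k$-forms $u$
with compact support in $\{a<\Phi<c\}$,
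\[\kappa\|u\|_s^2\leq Q_s(u):=\|Du\|_s^2+\|D_s^*u\|_s^2.\]
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $\omega$ with respect to
$\gamma$. The eigenvalues of $[\omega,\Lambda]$ are the numbers
$\sum_{i\in I}\mu_i+\sum_{i\in J}\mu_i-\sum_i\mu_i$, which are at most
$\tr_\gamma\omega$. On $k$-forms, $[\gamma,\Lambda]=k-n$. Therefore,
\eqref{eq:key} implies
\begin{equation}\label{eq:commutator}
[dd^c\psi,\Lambda]\geq k-n-\tr_\gamma\omega\geq\tfrac12
\quad\text{on }\{a\leq\Phi<c\}.
\end{equation}
For $D=\dbar$, the Bochner-Kodaira-Nakano inequality now gives
\begin{equation}\label{eq:nakano}
Q_s(u)\geq\tfrac s2\|u\|_s^2.
\end{equation}

The same holds for $D=d$. Indeed, let
$\delta_s=e^{s\psi}\circ\ii(\dbar-\partial)\circ e^{-s\psi}$. By the K\"ahler
identities, the adjoints for the weight $e^{-s\psi}$ are
$d_s^*=[\Lambda,\delta_s]$ and $\delta_s^*=-[\Lambda,d]$. Furthermore,
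$d\delta_s+\delta_sd=-2s\,dd^c\psi\wedge\cdot\,$. The Jacobi identity yields
\[dd_s^*+d_s^*d=\delta_s\delta_s^*+\delta_s^*\delta_s+2s\,[dd^c\psi,\Lambda],\]
and \eqref{eq:nakano} follows from \eqref{eq:commutator}.

Finally, apply \eqref{eq:nakano} with the parameter $s+\tau$ to the form
$e^{\tau\psi/2}u$. As $|d\psi|$ is bounded, we get
$\frac\tau2\|u\|_s^2\leq2Q_s(u)+C\tau^2\|u\|_s^2$ with $C$ independent of $s$ and
$\tau$. It remains to take $\tau=1/(4C)$.
\end{proof}

This implies a decay estimate of Agmon type. It is essential that the constants
do not depend on $s$.

\begin{lem}\label{lem:decay}
There are $\tau>0$ and $C_0\geq1$ such that
$\|u\|_{s-\tau}\leq C_0\|u\|_s$ for all $s\geq0$ and all $u\in\sH_s$.
\end{lem}

\begin{proof}
The form $u$ is smooth by ellipticity. Let $g$ be a bounded Lipschitz function
which vanishes near $\{\Phi\leq a\}$. By completeness, Lemma~\ref{lem:apriori}
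applies to $gu$ and gives
\[\kappa\|gu\|_s^2\leq2\big\|\,|dg|\,u\big\|_s^2.\]
Fix a smooth function $\zeta\geq0$ which vanishes near $\{\Phi\leq a\}$ and
equals $1$ outside of a compact set. Take $g=\zeta e^{\tau\min(\psi,m)/2}$ with
$\tau\leq1$. Then $|dg|\leq C\tau g+C$ with $C$ independent of $m$, $s$ and
$\tau$. For small $\tau$, the first term can be absorbed, and
$\|gu\|_s\leq C'\|u\|_s$. The claim follows as $m\to\infty$, since $\psi$ is
bounded on the set where $\zeta\neq1$.
\end{proof}

\begin{thm}\label{thm:harmonic}
The natural map $\sH_0\to H^k_D(X_c)$ is an isomorphism.
\end{thm}

\begin{proof}
Let $B_s$ be the closure in $L^2_s$ of the space of forms $Dv$ with $v$ smooth
and compactly supported. By completeness, the $D$-closed forms in $L^2_s$ are the
orthogonal sum of $\sH_s$ and $B_s$. For $s\leq s'$, we have
$L^2_s\subset L^2_{s'}$ and $B_s\subset B_{s'}$.

We first show that
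\begin{equation}\label{eq:descend}
L^2_s\cap B_{s+\tau}=B_s\qquad\text{for all }s\geq0.
\end{equation}
For $h\in\sH_s$, we have $|(u,h)_s|\leq\|u\|_{s+\tau}\|h\|_{s-\tau}$. By
Lemma~\ref{lem:decay}, the functional $(\cdot,h)_s$ is continuous on
$L^2_{s+\tau}$, and so it vanishes on $B_{s+\tau}$. Hence, a form in
$L^2_s\cap B_{s+\tau}$ is closed and orthogonal to $\sH_s$. This proves
\eqref{eq:descend}.

Next, let $m\in\mathbb N$, and let $u\in L^2_{m\tau}$ be closed. We claim that
there is exactly one $h\in\sH_0$ with $u-h\in B_{m\tau}$, and that
\begin{equation}\label{eq:iterate}
\|h\|_0\leq C_0^m\|u\|_{m\tau}.
\end{equation}
Indeed, by Lemma~\ref{lem:decay}, the projection of $u$ to $\sH_{m\tau}$ is a
closed form in $L^2_{(m-1)\tau}$ of norm at most $C_0\|u\|_{m\tau}$. Iteration
gives $h$ and the estimate. Uniqueness follows from \eqref{eq:descend}, because
$\sH_0\cap B_0=0$.

\smallskip
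\emph{Injectivity.} Let $h\in\sH_0$ and $h=Dv$ with $v$ smooth on $X_c$. Choose
$R$ with $C_0e^{-\tau R/2}<1$, and a test function $\zeta$ with $\zeta=1$ on
$\{\psi\leq R\}$. The form $u=h-D(\zeta v)$ belongs to $L^2_0$ and vanishes on
$\{\psi<R\}$. Moreover, $u-h\in B_{m\tau}$ for all $m$. By \eqref{eq:iterate},
\[\|h\|_0\leq C_0^m\|u\|_{m\tau}\leq\big(C_0e^{-\tau R/2}\big)^m\|u\|_0\to0
\qquad(m\to\infty).\]

\smallskip
\emph{Surjectivity.} By Lemma~\ref{lem:restrict}, every class is represented by a
form $u$ which is smooth on $X$. Then $u\in L^2_{m\tau}$ for large $m$, and
$u-h\in B_{m\tau}$ for some $h\in\sH_0$. Elements of $B_{m\tau}$ pair to zero
with all closed compactly supported forms. By duality, $u$ and $h$ define the
same class.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\sH^l$ denote the space of square-integrable harmonic $l$-forms on the
complete K\"ahler manifold $(X_c,\gamma)$. As there is no weight, this space is
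the same for $d$ and for $\dbar$, and
\[\sH^l=\bigoplus_{p+j=l}\sH^{p,j},\qquad\overline{\sH^{p,j}}=\sH^{j,p}.\]
Furthermore, $\gamma^r\colon\sH^{n-r}\to\sH^{n+r}$ is bijective for all $r$.

(1) Let $k\geq n+q$. Theorem~\ref{thm:harmonic} and Lemma~\ref{lem:restrict} give
\begin{gather*}
H^k(X,\CC)\cong H^k(X_c,\CC)\cong\sH^k,\\
H^j(X,\Omega^p)\cong H^j(X_c,\Omega^p)\cong\sH^{p,j}\qquad(p+j=k),
\end{gather*}
and all these spaces have finite dimension. On any complex manifold,
$F^p/F^{p+1}$ is a subquotient of $H^{k-p}(\,\cdot\,,\Omega^p)$. By counting
dimensions, these spaces are equal on $X$ and on $X_c$. It follows that the
inclusions
\[F^pH^k(X,\CC)\subset F^pH^k(X_c,\CC)\supset\bigoplus_{p'\geq p}\sH^{p',k-p'}\]
are equalities. Hence, $F^p\cap\overline{F^j}$ corresponds to $\sH^{p,j}$, which
proves (1).

(2) Let $r\geq q$, and let $P\colon H^{n-r}_{D,\cpt}(X_c)\to\sH^{n-r}$ be the
harmonic projection. Integration is a perfect pairing between $\sH^{n-r}$ and
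$\sH^{n+r}$, and $\int\beta\wedge h=\int P\beta\wedge h$ for $h\in\sH^{n+r}$. So,
$P$ is the transpose of the isomorphism in Theorem~\ref{thm:harmonic}, and it is
bijective.

The form $\gamma^r$ is closed and bounded. Hence,
$\gamma^r\wedge(\beta-P\beta)$ belongs to $B_0$ and is exact by duality. As
$\gamma-\omega$ is $D$-exact, the product with $\omega^r$ equals the composition
of isomorphisms
\[H^{n-r}_{D,\cpt}(X_c)\xrightarrow{\ P\ }\sH^{n-r}
\xrightarrow{\ \gamma^r\ }\sH^{n+r}\longrightarrow H^{n+r}_D(X_c).\]
Lemma~\ref{lem:restrict} and its dual transfer this statement from $X_c$ to $X$.
\hfill$\Box$

\section{Examples}\label{sec:examples}

We first show that Theorem~\ref{thm:main} is not covered by Ohsawa's theorem.

\begin{exa}\label{exa:gap}
Let $B$ be the blow-up of $\CC\times\mathbb P^1$ in one point. As a connected
non-compact surface, $B$ has a strongly 2-convex exhaustion function \cite{GW75}.
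Let $X$ be the blow-up of $B^l\times\CC^m$ in one point, where $l,m\geq1$. Then
$X$ is K\"ahler, weakly 1-complete and strongly $(l+1)$-convex.

The singular fiber of $B\to\CC$ consists of two compact curves crossing at a
point $x$. The Levi form of a plurisubharmonic function vanishes along compact
curves. So, its kernel has dimension at least $2l$ at the points
$(x,\dots,x,z)$, $z\in\CC^m$, other than the center of the last blow-up.
Therefore, $X$ is not absolutely $q$-convex for any $q\leq2l$.

If we replace $\CC^m$ by the product of $\CC^m$ with a two-dimensional toroidal
group, we get a strongly $(l+2)$-convex example which is not absolutely
$(2l+1)$-convex and not holomorphically convex.
\end{exa}

\begin{exa}\label{exa:sharp}
The bound $k\geq n+q$ is optimal. Let $X=T\times\CC^m$, where $m\geq1$ and $T$ is
a compact K\"ahler manifold of dimension $q-1$. Then $X$ is absolutely
$q$-convex. But $H^{q-1}(X,\Omega^n_X)$ has infinite dimension, while
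$H^{n+q-1}(X,\CC)=0$.
\end{exa}

Finally, weak 1-completeness cannot be omitted. We use the failure of Kodaira's
vanishing theorem for partially positive line bundles (cf.\ \cite{Ott12}).

\begin{exa}
Let $T=SL_3(\CC)/\mathrm{Borel}$ be the flag threefold, and let $L$ be the
homogeneous line bundle whose weight has the values $2$ and $-1$ on the simple
coroots. The values on the three positive coroots are $2,-1,1$. So, the invariant
metric of $L$ has two positive curvature eigenvalues. The total space $X$ of
$L^{-1}$ is therefore a strongly 2-convex K\"ahler manifold of dimension $4$.

The weight of $K_T\otimes L$, shifted by the half sum of the positive roots, has
the values $1,-2,-1$. Bott's theorem gives $H^2(T,K_T\otimes L)\neq0$. Since
$\Omega^4_X$ is the pull-back of $K_T\otimes L$, and since $T$ is a holomorphic
retract of $X$, both $H^2(X,\Omega^4_X)$ and $H^3(X,\Omega^3_X)$ are non-zero.
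But $\dim H^6(X,\CC)=1$. Hence, the Hodge decomposition fails in degree $n+q=6$.
\end{exa}

\end{document}
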